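\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\rH}{\widetilde{H}}

\title[Dihedral cohomology and the power map]
{On the coefficients of dihedral equivariant cohomology and the $p$-th power map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kriz and Lu describing the
$RO(D_{2p})$-graded cohomology of a point with constant integer coefficients.
All the groups are read off from one cofiber sequence, which comes from the map
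$z\mapsto z^p$ of the Riemann sphere. We also deduce the answer for Burnside
ring coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $G=D_{2p}$ the dihedral group of order $2p$. Kriz
and Lu \cite{kl} determined the $RO(G)$-graded ordinary cohomology of a point
from explicit cell structures on representation spheres and a spectral
sequence. The constant coefficient case also appears in Zou's thesis \cite{zou}
(we rely on the account in \cite{liu1}). Later proofs, which give the ring
structure as well, are due to Liu \cite{liu1,liu2}, who splits $G$-spectra after
inverting $2$ or $p$, and to Yan \cite{yan}, who uses the Tate square. For
groups of odd order $pq$, Angeltveit \cite{ang} assembles the answer from the
calculations for the Sylow subgroups and the Weyl group action on them.

The aim of this note is to obtain the groups with less. With constant
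coefficients, our proof needs no spectral sequence, no localization, and neither
the calculation for $\Z/p$ nor the Weyl group action on it. The only cellular
differentials that occur are those of spheres with the antipodal action.

Our tool is the cofiber sequence \eqref{ecof} below. It shows that replacing a
two-dimensional irreducible representation by the sum of the trivial and sign
representations alters the answer by at most one $\Z/p$. The idea has
precedents. For cyclic $p$-groups, similar cofiber sequences are used to build
slice towers in \cite{hhr,yar}, and it is known that $S^{2-\lambda}\wedge\HZ$ is
an Eilenberg--Mac~Lane spectrum for a faithful rotation $\lambda$
(see \cite{zeng}). Kong, Krause, Liu, Shi and Xu \cite{kklsx} prove the latter
statement for $S^{3-V}\wedge \HZ$, where $V$ is the standard representation of a
finite subgroup of $SO(3)$, by noting that the orbit spaces are spheres (see
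\cite[Section 4]{hmz}). Proposition \ref{pkey} is a variant of their argument.
An orientation class in the degree of the first map of \eqref{ecof} occurs in
\cite{yan} as $u_{\gamma-\alpha}$. What we add is that the sequence can be
established directly, before any calculation, and that it implies the whole
theorem.

\medskip
Let $\zeta\in G$ have order $p$, let $\tau\in G$ have order $2$, and put
$N=\langle\zeta\rangle$. The irreducible real representations of $G$ are the
trivial one $1$, the sign representation $\alpha$ of $G/N$, and $\gamma_i=\C$
for $1\le i\le (p-1)/2$, on which $\zeta$ acts by $e^{2\pi\sqrt{-1}\,i/p}$ and
$\tau$ by conjugation. Write $\gamma=\gamma_1$. For a virtual representation $V$
and a Mackey functor $\un M$, the groups in question are
\[
\rH^G_n(S^V,\un M)=\pi_n^G(S^V\wedge H\un M)=\rH_G^{-n}(S^{-V},\un M).
\]
For $\ell\in\Z$ put $B_\ell=\rH^G_*(S^{\ell\alpha},\uZ)$ and
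$B^\ell=\rH_G^*(S^{\ell\alpha},\uZ)$, so that $B_{\ell,n}=B^{-\ell,-n}$. These
groups were found by Stong (see \cite{lewis}).

\begin{proposition}\label{pstong}
For $\ell\ge0$,
\[
B_{\ell,n}=\begin{cases}\Z& n=\ell \text{ even},\\
\Z/2& 0\le n<\ell,\ n\text{ even},\\ 0&\text{otherwise,}\end{cases}
\qquad
B^{\ell,n}=\begin{cases}\Z& n=\ell \text{ even},\\
\Z/2& 3\le n\le\ell,\ n\text{ odd},\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The sphere $S^{\ell\alpha}$ is obtained from $S^0$ by attaching one cell of type
$G/N$ in each dimension $1,\dots,\ell$. The boundary maps are the fold map and
then $1-\tau$, $1+\tau$ alternately. So the reduced Bredon chain and cochain
complexes, in degrees $0,\dots,\ell$, are
\[
\Z\xleftarrow{2}\Z\xleftarrow{0}\Z\xleftarrow{2}\Z\xleftarrow{0}\cdots,
\qquad
\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{2}\Z\xrightarrow{0}\cdots.
\qedhere
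\]
\end{proof}

As in \cite{kl}, let ${}_sA_t$ (respectively ${}^sA^t$) be the graded group
consisting of one $\Z/p$ in each degree $n$ with $2s<n<2t-1$ and $n\equiv3$
(respectively $n\equiv 0$) mod $4$. The symbol $[k]$ raises degrees by $k$.

\begin{theorem}[Kriz--Lu]\label{tmain}
For all $m>0$ and $\ell\in\Z$,
\begin{align}
\rH^G_*(S^{m\gamma+\ell\alpha},\uZ)&\cong
B_{\ell+m}[m]\oplus{}_{\ell-1}A_{\ell+m}[-\ell+1],\label{ehom}\\
\rH_G^*(S^{m\gamma+\ell\alpha},\uZ)&\cong
B^{\ell+m}[m]\oplus{}^{\ell}A^{\ell+m}[-\ell+1].\label{ecoh}
\end{align}
Moreover, for arbitrary integers $m_i$, the homology and cohomology of
$S^{\ell\alpha+\sum m_i\gamma_i}$ depend only on $\ell$ and $\sum m_i$.
\end{theorem}

Together with Proposition \ref{pstong}, this accounts for every degree in
$RO(G)$. Substituting $n=2(\ell+k)-1$ and $n=2(\ell+k)$ respectively, we see that
the last summands consist of one $\Z/p$ in each of the degrees
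\begin{equation}\label{edeg}
\begin{array}{llll}
\ell+2k,& 0\le k<m,& k\equiv\ell \bmod 2,&\text{in \eqref{ehom},}\\[2pt]
\ell+2k+1,& 0<k<m,& k\equiv\ell \bmod 2,&\text{in \eqref{ecoh}.}
\end{array}
\end{equation}

The proof takes up Sections \ref{spower} and \ref{sproof}. Section \ref{sburn}
is a supplement in which we pass to Burnside ring coefficients.

\section{The power map and periodicity}\label{spower}

We use the following basic facts (see \cite{bredon} and
\cite[Chapter XIII]{may}). A $G$-spectrum whose only nonzero homotopy Mackey
functor is $\un\pi_0=\un M$ is equivalent to $H\un M$. A short exact sequence of
Mackey functors gives a cofiber sequence of such spectra. In integer degrees,
$H\un M$ represents cellular Bredon (co)homology. In particular, since the
restrictions of $\uZ$ are identities,
\begin{equation}\label{eorb}
\rH^n_J(Y,\uZ)=\rH^n(Y/J,\Z)
\end{equation}
for a based $G$-CW complex $Y$, a subgroup $J$, and $n\in\Z$.

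The transfers of $\uZ$ multiply by the index, so there is a Mackey subfunctor
$\un L\subset\uZ$ with
\[
\un L(G/J)=p\Z\ \text{ if } J\supseteq N,\qquad
\un L(G/J)=\Z\ \text{ if } |J|\le 2.
\]
Put $\un K=\uZ/\un L$. Also put $\delta_i=\gamma_i-1-\alpha$ and
$\delta=\delta_1$.

\begin{proposition}\label{pkey}
For every $i$ we have $S^{-\delta_i}\wedge\HZ\simeq H\un L$. Hence there is a
cofiber sequence
\begin{equation}\label{ecof}
S^{-\delta}\wedge\HZ\longrightarrow\HZ\longrightarrow H\un K.
\end{equation}
\end{proposition}

\begin{proof}
View $1+\alpha$ as $\C$, with $\zeta$ acting trivially and $\tau$ by
conjugation. Then $f(z)=z^p$ is a $G$-map $S^{\gamma_i}\to S^{1+\alpha}$, and it
identifies $S^{1+\alpha}$ with $S^{\gamma_i}/N$. It induces maps of Mackey
functors
\[
f^*:\pi_n^J\HZ=\rH_J^{1+\alpha-n}(S^{1+\alpha})\longrightarrow
\rH_J^{1+\alpha-n}(S^{\gamma_i})=\pi^J_n(S^{-\delta_i}\wedge\HZ).
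\]

\emph{For $J\supseteq N$, this is an isomorphism.} Indeed, by \eqref{eorb}, $f$
induces isomorphisms on $\rH^*_N$ and $\rH^*_G$ in integer degrees. This settles
$J=N$, on which $\alpha$ is trivial. For $J=G$, apply the five lemma to the
natural exact sequence
\[
\rH^{n}_N(Y)\to\rH^n_G(Y)\to\rH_G^{n+\alpha}(Y)\to\rH_N^{n+1}(Y)\to\rH_G^{n+1}(Y)
\]
given by $G/N_+\to S^0\to S^\alpha$.

\emph{For $|J|\le2$, it is the map $p:\Z\to\Z$ in degree $0$.} Indeed, up to
conjugacy $J\subseteq\langle\tau\rangle$, and over $\langle\tau\rangle$ we have
$\gamma_i=1+\alpha$. There $f^*$ is an endomorphism of $\un\pi_*\HZ=\uZ$. It
commutes with restriction to the trivial group, so it is multiplication by
$\deg f=p$.

Thus $S^{-\delta_i}\wedge\HZ\simeq H\un M$ with $\un M$ torsion free, and in both
cases $f^*$ maps $\un L(G/J)$ isomorphically onto $p\un M(G/J)$. Therefore
$\un L\cong p\un M\cong\un M$.
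\end{proof}

Since $\un L$ does not involve $i$, smashing with $S^{V+\delta_i}$ gives
$S^V\wedge\HZ\simeq S^{V+\gamma_i-\gamma}\wedge\HZ$ for every virtual
representation $V$. This is the periodicity asserted in the last sentence of
Theorem \ref{tmain}.

\section{Proof of Theorem \ref{tmain}}\label{sproof}

Write $\pi_*$ for $\pi_*^G$. By Proposition \ref{pstong}, for every $t\in\Z$ the
graded group $B_t$ is killed by $2$, apart from a $\Z$ in degree $t$ when $t$ is
even.

\begin{lemma}\label{lk}
We have $S^{\gamma_i}\wedge H\un K\simeq H\un K$. For $t\in\Z$, the map
$\uZ\to\un K$ identifies $\pi_*(S^{t\alpha}\wedge H\un K)$ with $B_t/pB_t$, which
is $\Z/p[t]$ for $t$ even and $0$ for $t$ odd.
\end{lemma}

\begin{proof}
The cells of $S^{\gamma_i}/S^0$ have isotropy groups of order at most $2$, over
which $H\un K$ is contractible. This gives the first claim. The isotropy groups
of $S^{|t|\alpha}$ contain $N$, so its (co)chains with coefficients in $\un K$
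are the mod $p$ reductions of those with coefficients in $\uZ$. As $B_t$ has no
$p$-torsion, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Fix $t\in\Z$ and put $X_j=S^{j\delta+t\alpha}\wedge\HZ$ for $j\in\Z$, so that
$\pi_*X_0=B_t$. From \eqref{ecof} we get long exact sequences
\[
\cdots\to\pi_nX_{j-1}\to\pi_nX_j\to (Q_j)_n\to\pi_{n-1}X_{j-1}\to\cdots,
\]
where, by Lemma \ref{lk},
\[
Q_j=\pi_*(S^{-j+(t-j)\alpha}\wedge H\un K)=
\begin{cases}\Z/p[t-2j]& j\equiv t \bmod 2,\\ 0&\text{otherwise.}\end{cases}
\]
We claim that for $m>0$
\begin{equation}\label{ex}
\pi_*X_m\cong B_t\oplus\bigoplus_{0<j\le m}Q_j,\qquad
\pi_*X_{-m}\cong B_t\oplus\bigoplus_{-m<j<0}Q_j[-1].
\end{equation}
We induct away from $X_0$ in both directions. Note that all homomorphisms and
extensions between $\Z/p$ and a group killed by $2$ are trivial.
\begin{itemize}
\item For $j>0$, by induction $\pi_*X_{j-1}$ is killed by $2$ in degrees
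$\le t-2j$. Hence $\pi_*X_j\cong\pi_*X_{j-1}\oplus Q_j$.
\item For $j=0$, the map $\pi_*X_0\to Q_0$ is the surjection $B_t\to B_t/pB_t$.
Hence $\pi_*X_{-1}\cong pB_t\cong B_t$.
\item For $j<0$, by induction $\pi_*X_j$ is killed by $2$ in degrees
$\ge t-2j-1$. Hence $\pi_*X_{j-1}\cong\pi_*X_j\oplus Q_j[-1]$.
\end{itemize}
This proves \eqref{ex}, and it remains to reindex.

Taking $t=\ell+m$, we have $\rH^G_n(S^{m\gamma+\ell\alpha},\uZ)=\pi_{n-m}X_m$.
Here $B_t$ contributes $B_{\ell+m}[m]$, and $Q_{m-k}$ contributes in degree
$n=\ell+2k$, for $0\le k<m$.

Taking $t=-\ell-m$, we have
$\rH_G^n(S^{m\gamma+\ell\alpha},\uZ)=\pi_{m-n}X_{-m}$. Here $B_t$ contributes
$B^{\ell+m}[m]$, and $Q_{k-m}[-1]$ contributes in degree $n=\ell+2k+1$, for
$0<k<m$.

In both cases the term indexed by $k$ is nonzero exactly when $k\equiv\ell$
mod $2$, in agreement with \eqref{edeg}.
\end{proof}

\begin{example}
For the homology of $S^{5\gamma-4\alpha}$, take $t=1$. Then $B_1$ is a $\Z/2$ in
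degree $0$, and $Q_1,Q_3,Q_5$ lie in degrees $-1,-5,-9$. Shifting by $5$, we find
$\Z/2$ in degree $5$ and $\Z/p$ in degrees $4,0,-4$.
\end{example}

\section{Burnside ring coefficients}\label{sburn}

Let $\un A$ be the Burnside ring Mackey functor, and put
$\mathscr B_\ell=\rH_*^{\Z/2}(S^{\ell\alpha},\un A)$ and
$\mathscr B^\ell=\rH^*_{\Z/2}(S^{\ell\alpha},\un A)$. These are computed by the
complexes of Proposition \ref{pstong} with $A(\Z/2)$ in degree $0$. So they agree
with $B_\ell$ and $B^\ell$ outside degree $0$, and in degree $0$ they are $\Z$
for $\ell\ne0$ and $\Z^2$ for $\ell=0$.

\begin{theorem}\label{tburn}
Let $V=\ell\alpha+\sum m_i\gamma_i$ with $\ell,m_i\in\Z$ and $m=\sum m_i\ge0$.
Then
\begin{align*}
\rH^G_*(S^V,\un A)&\cong\mathscr B_\ell\oplus\mathscr B_{\ell+m}[m]\oplus
{}_{\ell}A_{\ell+m}[-\ell+1],\\
\rH_G^*(S^V,\un A)&\cong\mathscr B^\ell\oplus\mathscr B^{\ell+m}[m]\oplus
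{}^{\ell}A^{\ell+m}[-\ell+1].
\end{align*}
\end{theorem}

This is the last theorem of \cite{kl} with one index corrected. The arXiv text
has ${}_{\ell-1}A_{\ell+m}$ in the first formula, which adds a $\Z/p$ in degree
$\ell$ when $\ell$ is even. That summand does not occur. For instance,
$\rH_0^G(S^\gamma,\un A)$ is the cokernel of the induction
$A(\langle\tau\rangle)\to A(G)$, which is free on $G/G$ and $G/N$.

\begin{proof}
Let $a,b,c,d$ count the fixed points of $\{e\},\langle\tau\rangle,N,G$. On the
four orbits of $G$ they take the values $(1,1,1,1)$, $(2,0,2,0)$, $(p,1,0,0)$,
$(2p,0,0,0)$, so
\[
A(G)=\{(a,b,c,d)\in\Z^4\mid a\equiv b,\ c\equiv d \bmod 2,\ \ a\equiv c\bmod p\}.
\]
The same congruences describe $A(N)$ in terms of $(a,c)$, and
$A(\langle\tau\rangle)$ in terms of $(a,b)$. Keeping only some of the coordinates
defines a quotient Mackey functor of $\un A$. Keeping $a$ gives $\uZ$. Let
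$\un I$, $\un R$, $\un P$ be given by keeping $b$, $(a,b)$, $(c,d)$ respectively.
Then $\un R[\frac12]=(\uZ\oplus\un I)[\frac12]$, and there is an exact sequence
\begin{equation}\label{emv}
0\to\un A\to\un R\oplus\un P\xrightarrow{\,a-c\,}\un K\to0.
\end{equation}
On the orbits $G/N$ and $G/G$, both $\un R$ and $\un P$ agree with the Burnside
functor of $G/N$.

Allow $m$ to have either sign, and write $h_*(\un M)=\pi_*(S^V\wedge H\un M)$.
The argument of Lemma \ref{lk} gives $h_*(\un P)=\mathscr B_\ell$ and
$h_*(\un K)=B_\ell/pB_\ell$. The map $h_*(\un P)\to h_*(\un K)$ is onto, because
for the group $G/N$ the augmentation $\un A\to\uZ$ splits once $2$ is inverted.

Next let $\un M$ be $\un R[\frac1p]$ or $\un I$. We claim that
$f^*:H\un M\to S^{-\delta_i}\wedge H\un M$ is an equivalence, arguing as in
Proposition \ref{pkey}. The restrictions $\un M(G/JN)\to\un M(G/J)$ are
bijective for all $J$. So $Y\to Y/N$ induces isomorphisms of Bredon cochains over
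$N$ and over $G$, and the five lemma applies as before. Over
$\langle\tau\rangle$, the stable class of $f$ is given by its degrees on fixed
sets, $(a,b)=(p,1)$, and this element of $A(\langle\tau\rangle)$ acts invertibly
on $\un M$. The claim follows. Also $S^\alpha\wedge H\un I\simeq H\un I$, since
$H\un I$ is contractible over $N$. Therefore
\[
h_*(\un R)[\tfrac1p]\cong\mathscr B_{\ell+m}[m]\otimes\Z[\tfrac1p],\qquad
h_*(\un I)\cong\Z[m].
\]

By \eqref{emv}, $h_*(\un A)$ and $\mathscr B_\ell\oplus\mathscr B_{\ell+m}[m]$
become isomorphic when $p$ is inverted. The groups $h_n(\un A)$ are finitely
generated, so only their $p$-primary torsion remains to be found. Let $T$ be the
$p$-primary torsion of $h_*(\uZ)$. Since $h_*(\un P)\to h_*(\un K)$ is onto,
\eqref{emv} identifies $h_*(\un A)[\frac12]$ with the kernel of
\[
\bigl(h_*(\uZ)\oplus h_*(\un I)\oplus h_*(\un P)\bigr)[\tfrac12]\to h_*(\un K).
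\]
Its $p$-primary torsion is thus the kernel of $T\to h_*(\un K)$. Outside degree
$\ell$ this is all of $T$. In degree $\ell$ it lies in
$h_\ell(\un L)\cong\pi_{t-2m}X_{m-1}$, where $t=\ell+m$, and this group has no
$p$-torsion by \eqref{ex} and Proposition \ref{pstong}. So we obtain $T$ with its
degree $\ell$ part removed. Applied to $V$ and to $-V$, this deletes $k=0$ from
the first line of \eqref{edeg} and leaves the second line unchanged, which gives
the stated formulas.
\end{proof}

\end{document}
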